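# Linear-Length Crosstalk-Robust Dynamical Decoupling for Arbitrary Qubit Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse staggering protects dynamical decoupling (DD) sequences against $ZZ$ crosstalk under bounded control, but it has been limited to two-colorable topologies. We remove this limitation. On any $C$-colorable graph, any cyclic sequence of equidistant $\pi$-pulses can be made to cancel $ZZ$ crosstalk at first order, for every pulse envelope, with a time overhead of $2C+o(C)$. The sequence keeps its first-order single-qubit suppression and its order of flip-angle compensation. The shortest version has $2C+o(C)$ time slots, and we prove that $2C-2$ are necessary on a complete graph. A second protocol cancels all 1-local and 2-local errors in $O(C)$ slots using $X$ and $Y$ pulses of arbitrary shape, improving on the $O(C\log C)$ length of balanced-cycle orthogonal arrays. We also determine exactly when the original two-color protocol works. Finally, we exhibit graphs whose optimal decoupling time is logarithmic in the chromatic number, which disproves a recently proposed speed limit.

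## I. Introduction

Dynamical decoupling suppresses errors by rotating qubits so that unwanted interactions average to zero [1]. Single-qubit sequences such as Eulerian DD (EDD) [2], Knill DD (KDD) [3], and the universally robust (UR) family [4] tolerate realistic pulse imperfections. On a processor, sequences on neighboring qubits must also be coordinated to cancel crosstalk.

For instantaneous pulses, Hadamard matrices provide this coordination [5]. Chromatic-Hadamard DD needs a number of time steps linear in the number $C$ of colors of the interaction graph [6]. It has since been extended to sparser schedules [7] and to higher orders at weak coupling [8]. These analyses neglect the crosstalk that acts during the pulses.

Under bounded control, neighboring qubits can instead be pulsed in turn [9,10]. Hickman, Wu, and Quiroz [11] proposed this staggering for all sequences of equidistant $\pi$-pulses on two-colorable graphs. They supported it with symmetry arguments, numerical examples, and hardware demonstrations. They left open its extension to more colors and to couplings other than $ZZ$.

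Existing bounded-control methods for general graphs each have an additional cost. Eulerian and balanced-cycle orthogonal arrays [12,13] cancel arbitrary 2-local terms on $n$ qubits, the latter in $O(n\log n)$ slots. With coloring this becomes $O(C\log C)$ [14], the best general bound known to us for a fixed set of pulses. A second average over pulse signs multiplies the cycle length by another linear factor [15]. Numerical optimization yields separate pulse shapes for each color [16]. Continuous driving cancels $ZZ$ in time $O(C)$, but needs a different Rabi frequency for each color and does not incorporate a given DD sequence. Zeng and Deng [17] argued that this linear dependence on the chromatic number is unavoidable on every graph.

In this work, we address both questions of Ref. [11] and prove the following.

1. Every equal-interval ideal-pulse scheme for $ZZ$ crosstalk becomes a bounded-control scheme at twice the length. It can carry any base sequence on each qubit (Theorem 1).
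2. Arbitrary 2-local errors can be canceled in fewer than $86C$ slots (Theorem 2).
3. On complete graphs, the factor of two is asymptotically optimal, and linear time is necessary for any local control. Protocols that never drive neighbors simultaneously need quadratic time (Theorem 3).
4. On other graphs, the optimal time can be exponentially smaller than the bound of Ref. [17] (Corollary 1).

The paper is organized as follows. Section II sets out the suppression conditions. Section III analyzes two-color staggering and generalizes it. Section IV treats general couplings, Sec. V gives the lower bounds, and Sec. VI concludes.

## II. DD Suppression Conditions for Bounded Control

### A. System model

We use the model of Refs. [9,11]. Qubits occupy the vertices of a graph $G=(V,E)$ with at least one edge. The control and error Hamiltonians are

$$H_C(t)=\sum_{v}\frac{\omega_v(t)}{2}\,\sigma_v^{\phi_v(t)},\qquad \sigma^\phi=\sigma^X\cos\phi+\sigma^Y\sin\phi,$$

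$$H_{\rm err}=\sum_{v}\sum_{\mu=X,Y,Z}\sigma_v^\mu\otimes B_v^\mu+\sum_{(v,w)\in E}\sigma^Z_v\sigma^Z_w\otimes B_{vw},$$

where the $B$'s are bounded bath operators or scalars. We write $\chi(G)$ for the chromatic number.

### B. First-order suppression condition

Let $U_v(t)$ be the control propagator of qubit $v$. Its control matrix $R_v(t)\in SO(3)$ is defined by $U_v^\dagger\sigma^\mu U_v=\sum_\alpha R_v^{\mu\alpha}\sigma^\alpha$. We write the $Z$ row as a unit column vector $\mathbf r_v(t)$, so that $\mathbf r_v(0)=\hat z$.

Over a cycle of duration $T$, the first-order Magnus term $\int_0^T U_C^\dagger H_{\rm err}U_C\,dt$ is determined by the error matrices

$$\Gamma_v=\int_0^T R_v(t)\,dt,\qquad \Gamma_{vw}=\int_0^T\mathbf r_v(t)\,\mathbf r_w(t)^{\mathsf T}dt. \tag{1}$$

Crosstalk is canceled when $\Gamma_{vw}=0$ on every edge. Throughout, "cancel" refers to this first order.

### C. Pulses and base sequences

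Time is divided into slots of duration $\tau$. In each slot, a qubit either idles or receives one pulse. A pulse $(\pi)_\phi$ has constant phase $\phi$ and accumulated angle $\theta(t)=\int_0^t\omega(t')\,dt'$, with $\theta(\tau)=\pi$. The envelope $\omega$ is arbitrary. It may vanish on part of the slot, so idle padding is included.

A *base sequence* is a list of pulses $(\pi)_{\phi_0},\dots,(\pi)_{\phi_{L-1}}$ whose product is the identity up to a phase. Let $U_n$ be the product of its first $n$ pulses. Define unit vectors $\mathbf a_n$ and $\mathbf b_n$ by

$$U_n^\dagger\sigma^ZU_n=\mathbf a_n\cdot\boldsymbol\sigma,\qquad U_n^\dagger\sigma^{\phi_n+\pi/2}U_n=\mathbf b_n\cdot\boldsymbol\sigma .$$

Then $\mathbf a_n=(-1)^n\hat z$, and during pulse $n$ the vector $\mathbf r$ follows

$$\boldsymbol\rho_n(t)=\mathbf a_n\cos\theta(t)+\mathbf b_n\sin\theta(t). \tag{2}$$

Conjugation by $(\pi)_\phi$ sends $\sigma^\psi$ to $\sigma^{2\phi-\psi}$. Hence the axis of pulse $n$ in the toggling frame has phase

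$$\psi_n=(-1)^n\phi_n+2\sum_{i<n}(-1)^i\phi_i .$$

Identifying the $XY$ plane with $\mathbb C$, the same rule gives $\mathbf b_n=i(-1)^ne^{i\psi_n}$.

## III. Engineering $ZZ$ Suppression by Complementary Staggering

### A. Two colors

In the protocol of Ref. [11], each base pulse occupies a block of two slots. Red qubits are pulsed in one slot, say the first, and blue qubits in the other. On a red–blue edge, block $n$ contributes

$$\Big(\int_0^\tau\boldsymbol\rho_{R,n}\,dt\Big)\mathbf a_n^{\mathsf T}-\mathbf a_n\Big(\int_0^\tau\boldsymbol\rho_{B,n}\,dt\Big)^{\mathsf T} \tag{3}$$

to $\Gamma_{RB}$. This gives an exact criterion.

**Proposition 1.** *For a common nonnegative envelope, two-color staggering cancels $ZZ$ crosstalk if and only if both base sequences satisfy*

$$\sum_{n=0}^{L-1}e^{i\psi_n}=0. \tag{4}$$

*Proof.* Insert Eq. (2) into Eq. (3). The cosine terms cancel, and summing over $n$ gives

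$$\Gamma_{RB}=I_s\left(\mathbf g_R\hat z^{\mathsf T}-\hat z\,\mathbf g_B^{\mathsf T}\right),\qquad \mathbf g=\sum_n(-1)^n\mathbf b_n=i\sum_ne^{i\psi_n},$$

where $I_s=\int_0^\tau\sin\theta\,dt>0$. Both $\mathbf g_R$ and $\mathbf g_B$ are transverse, so the two terms occupy different matrix entries. ∎

A relative flip-angle error $\epsilon$ has first-order generator $(\pi\epsilon/2)\sum_n\sigma^{\psi_n}$. Equation (4) is therefore the condition for first-order flip-angle compensation. It holds for XY4, where $\psi_n=-n\pi/2$, and for compensated sequences such as KDD and UR. This proves the cancellation that Ref. [11] observed for them.

The criterion does not hold for every equidistant sequence. For the sequence $XX$ with square pulses, a coupling $J\sigma^Z_R\sigma^Z_B$ leaves the average Hamiltonian

$$\frac{J}{\pi}\left(\sigma^Y_R\sigma^Z_B-\sigma^Z_R\sigma^Y_B\right).$$

Equation (3) also suggests a remedy. It changes sign when the colors exchange slots. A second pass with pulses and idles exchanged therefore cancels the residual for every base sequence. This argument uses only that each pulse inverts $\sigma^Z$, so it also covers shaped pulses with two quadratures. We now show that the same exchange works for any number of colors.

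### B. Ideal pulses

A *sign representation of length $M$* assigns a vector $h_v\in\{\pm1\}^M$ to each qubit, with $h_v\cdot h_w=0$ on every edge. This is precisely an instantaneous-pulse scheme with $M$ equal intervals that cancels $ZZ$. Orthogonality forces $M$ to be even. Changing overall signs, we may take $h_v(0)=+1$.

Given a proper $C$-coloring, we can assign each color a different row of a Hadamard matrix [5,6]. Sylvester's matrices give $M<2C$. Paley's matrices [18] have order $q+1$ for every prime $q\equiv3\pmod 4$. By the prime number theorem for arithmetic progressions, they give $M=C+o(C)$.

### C. Bounded control

Consider first four colors, which suffice for every planar topology. Each base pulse is replaced by a block of four slots. A 1 denotes a copy of that pulse and a 0 denotes an idle slot.

| Color | $h$ | First pass | Second pass |
|---|---|---|---|
| 1 | $++++$ | 0001 | 1110 |
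| 2 | $+-+-$ | 1110 | 0001 |
| 3 | $++--$ | 0100 | 1011 |
| 4 | $+--+$ | 1011 | 0100 |

In general, set $s_v(j)=h_v(j)$ for $0\le j<M$ and $s_v(M)=-1$. *Complementary staggering* runs the base sequence twice.

- In the first pass, each base pulse is replaced by a block of $M$ slots. Qubit $v$ receives a copy of that pulse in slot $j$ exactly when $s_v(j+1)\ne s_v(j)$.
- In the second pass, every block has its pulses and idles exchanged. Equivalently, $s_v(j)$ is replaced by $s'_v(j)=(-1)^js_v(j)$.

Since $s_v(M)=s_v'(M)=-1$, every block contains an odd number of pulses. It therefore implements the base pulse that it replaces. Each qubit is pulsed in half of all slots, as in Ref. [11]. For $M=2$, the first pass is exactly the protocol of that work.

**Theorem 1.** *Let $G$ have a sign representation of length $M$. Give each qubit any base sequence of length $L$ and any envelope. Both may differ between qubits. Complementary staggering takes $2ML$ slots and has the following properties.*

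*(a) $\Gamma_{vw}=0$ on every edge.*

*(b) In each pass, the 1-local error matrix of a qubit equals that of its base sequence with a delay $(M-1)\tau$ after each pulse.*

*(c) If the base sequence compensates a static flip-angle error to some order, so does each pass.*

*Moreover, the choice $s_v(M)=+1$, with one block of $X$ pulses per pass, gives a cycle of only $2M$ slots that satisfies (a).*

*Proof.* (a) In both passes, block $n$ starts from the propagator $U_n$, up to a phase. Consider the first pass. Within the block, the number of pulses before slot $j$ is even if $s_v(j)=1$ and odd otherwise. There are two cases.

- In an idle slot, $\mathbf r_v=s_v(j)\mathbf a_n$ and $s_v(j+1)=s_v(j)$.
- In a pulsed slot, $\mathbf r_v=s_v(j)\boldsymbol\rho_{v,n}(t)$ and $s_v(j+1)=-s_v(j)$.

With $t\in[0,\tau]$ the time within the slot, both cases are described by

$$\mathbf r_v=s_v(j)\,\mathbf f^{0}_{v}(t)+s_v(j+1)\,\mathbf f^{1}_{v}(t),\qquad \mathbf f_v^{k}=\tfrac12\big[\mathbf a_n+(-1)^k\boldsymbol\rho_{v,n}\big]. \tag{5}$$

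The functions $\mathbf f_v^k$ depend on the block but not on the slot. The block therefore contributes

$$\sum_{k,l\in\{0,1\}}A_{kl}\int_0^\tau\mathbf f_v^k(\mathbf f_w^l)^{\mathsf T}dt,\qquad A_{kl}=\sum_{j=0}^{M-1}s_v(j+k)\,s_w(j+l) \tag{6}$$

to $\Gamma_{vw}$. On an edge, $A_{00}=h_v\cdot h_w=0$. Also

$$A_{11}=A_{00}-s_v(0)s_w(0)+s_v(M)s_w(M)=0.$$

Block $n$ of the second pass has the same functions $\mathbf f^k_v$, with $s'$ in place of $s$. Its coefficients are $(-1)^{k+l}A_{kl}$. Thus the terms with $k\ne l$ cancel between the passes, which proves (a).

For the short cycle, each block contains an even number of $X$ pulses. Both blocks therefore start from the identity, up to a phase, and the same calculation applies.

(b) Take a block with $P$ pulses. Let $n_+$ and $n_-$ count its idle slots preceded within the block by an even and an odd number of pulses, respectively.

Relative to the frame $U_n$, the control matrix is a rotation about the pulse axis. Its integral along that axis is $M\tau$. On the orthogonal plane, identified with $\mathbb C$, successive pulses contribute with alternating signs. Since $P$ is odd, the integral on this plane is

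$$(n_+-n_-)\tau+\int_0^\tau e^{i\theta(t)}dt .$$

A single pulse gives the same two integrals if it is preceded by $n_++(P-1)/2$ idle slots and followed by $n_-+(P-1)/2$ idle slots. These two delays total $M-1$ slots and are the same in every block of the pass. Because the base sequence returns to the identity, we can move the initial delay to the end without changing $\Gamma_v$.

(c) With flip angle $\pi(1+\epsilon)$, a block of $P$ identical pulses equals, up to sign, one pulse of angle $\pi(1+P\epsilon)$. The pass is thus the base sequence with $\epsilon$ replaced by $P\epsilon$. An error $O(\epsilon^p)$ remains $O(\epsilon^p)$, although its leading coefficient is multiplied by $P^p$. ∎

For example, an EDD base sequence cancels all 1-local errors for any uniform delay [2]. Theorem 1 then cancels the whole of $H_{\rm err}$ in $16M$ slots.

The ingredients of this proof have precedents. Equation (5) resembles the interpolation of toggling frames in Ref. [19] and Laurent's decomposition of phase-modulated signals [20]. Canceling odd-lag correlations by alternating signs is familiar from complementary and zero-correlation-zone sequences [21,22].

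## IV. Suppression of General 2-Local Errors

We now allow each vertex and edge term of $H_{\rm err}$ to be any sum of nonidentity Pauli operators on its qubits, tensored with bath operators. Its coefficients may depend on the time within the slot and on which pulses its own qubits are receiving. This includes exchange couplings, systematic pulse errors, and drive leakage between neighbors.

In this section, an $X$ or $Y$ pulse is any one-slot control that implements that gate up to a phase. Its shape is unrestricted and may differ between qubits.

Eulerian averaging [2,12] cancels an error if, for each combination of pulses, the qubits involved are found equally often in every Pauli frame. The logarithm in Ref. [13] arises because every one of $O(C)$ codewords is left along each of $O(\log C)$ generators. We avoid it by deriving all colors from one shift-register sequence, in which each state has only two successors.

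### A. Sequence construction

Fix $m\ge6$ and let $N=2^{m+1}$. We need a cyclic binary sequence $x(j)$, $j\in\mathbb Z_N$, in which every $m$-bit word starts exactly once at an even position and once at an odd position. Such variants of de Bruijn sequences are called perfect necklaces [23].

To construct one, take the directed graph with vertices $(u,i)\in\mathbb F_2^{m-1}\times\mathbb Z_2$. For each $m$-bit word and each $i$, draw an edge from $(\text{prefix},i)$ to $(\text{suffix},i+1)$. All in-degrees and out-degrees equal two. Any vertex can be reached by shifting in its $m-1$ bits, preceded by one extra bit if the parity requires it. An Eulerian circuit therefore exists. Starting it at $i=0$ and reading the first bit of each edge gives $x$.

Let $\mathcal F$ be the set of polynomials $F(D)=\sum_iF_iD^i$ over $\mathbb F_2$ that have degree at most $m-3$ and are coprime to

$$D(D+1)(D^2+D+1).$$

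Three of the 16 residues modulo this quartic are coprime to it, so $|\mathcal F|=3\cdot2^{m-6}$. Assign each color a different $F\in\mathcal F$. For a qubit $v$ of that color, define

$$b_v(j)=\sum_iF_i\,x(j+i)\pmod 2 .$$

Qubit $v$ is pulsed in slot $j$ exactly when $b_v(j+2)\ne b_v(j)$. The pulse is $X$ for even $j$ and $Y$ for odd $j$.

### B. Error cancellation

**Lemma 1.** *Let $v$ and $w$ have different colors. As $j$ runs over the slots of either parity, the six bits $b_v(j+k)$ and $b_w(j+k)$, $k=0,1,2$, are uniformly distributed on $\mathbb F_2^6$.*

*Proof.* Let $F\ne F'$ be the two polynomials. The window $(x(j),\dots,x(j+m-1))$ is uniform on $\mathbb F_2^m$. The six bits are linear functionals of this window, with coefficient vectors $D^kF$ and $D^kF'$. It suffices to show that these vectors are linearly independent.

A dependence would read $Fg=F'g'$, where $g$ and $g'$ have degree at most two and are not both zero. Then both are nonzero, so each is a product of powers of $D$, $D+1$, and $D^2+D+1$. Neither $F$ nor $F'$ has any of these factors. Unique factorization gives $F=F'$, a contradiction. ∎

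**Theorem 2.** *For any graph with a proper $C$-coloring, a cycle of fewer than $86C$ slots of $X$ pulses, $Y$ pulses, and idles cancels all vertex and edge errors described above.*

*Proof.* Choose the smallest $m\ge6$ with $3\cdot2^{m-6}\ge C$. If $m=6$, then $N=128\le64C$, since $C\ge2$. Otherwise $3\cdot2^{m-7}<C$, so $N<256C/3<86C$.

Define the Pauli frames

$$Q_v(j)=\begin{cases}X^{b_v(j)}Y^{b_v(j+1)},& j\text{ even},\\ X^{b_v(j+1)}Y^{b_v(j)},& j\text{ odd}.\end{cases}$$

Slot $j$ takes $Q_v(j)$ to $Q_v(j+1)$, up to a phase. Hence the cycle closes, and up to a phase

$$U_v(j\tau+t)=u_v(t)\,Q_v(j)\,Q_v(0)^\dagger .$$

Here the partial pulse $u_v(t)$ depends only on the parity of $j$ and on the pulse indicator $p_v(j)=b_v(j)+b_v(j+2)$.

Consider an edge $(v,w)$. Fix $t$, the parity of $j$, and the values of $p_v$ and $p_w$. This fixes the error term $H_{vw}$, and therefore also

$$K=(u_v\otimes u_w)^\dagger H_{vw}\,(u_v\otimes u_w).$$

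The partial trace of $K$ over the two qubits is zero.

By Lemma 1, the four bits that determine $Q_v(j)\otimes Q_w(j)$ are uniform and independent of $(p_v,p_w)$. The selected slots thus conjugate $K$ equally often by each of the 16 two-qubit Pauli operators. These conjugates sum to zero, and the fixed conjugation by $Q_v(0)\otimes Q_w(0)$ does not change that.

Summing over both parities and all indicator values, and integrating over $t$, cancels the edge term. The same argument on one qubit cancels the vertex terms. ∎

### C. Higher locality

Suppose that each error acts on at most $k$ qubits, all of different colors. The proof of Theorem 2 applies if no $k$ of the polynomials satisfy a nontrivial relation $\sum_a F^{(a)}g_a=0$ with $\deg g_a\le2$.

We choose the polynomials greedily among the $2^{m-2}$ of degree at most $m-3$. Sums involving at most $k-1$ earlier polynomials take at most $(7C)^{k-1}$ values. For each of the seven nonzero multipliers, each value excludes at most one new polynomial. It thus suffices that $2^{m-2}>7^kC^{k-1}$, which gives

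$$N\le16\cdot7^k\,C^{k-1}.$$

This removes the logarithm from the general $O(n^{k-1}\log n)$ bound of Ref. [13]. We do not claim that the exponent is optimal for $k\ge3$.

## V. Lower Bounds on the Cycle Time

### A. General bounds

The first bound below concerns slotted pulse sequences. The other two hold for arbitrary waveforms in $H_C(t)$ and use only $|\dot{\mathbf r}_v|\le|\omega_v|$.

**Theorem 3.** *Suppose that a control of duration $T$ achieves $\Gamma_{vw}=0$ on every edge of $G$, and that $G$ contains a clique of $C\ge2$ qubits.*

*(a) Suppose the control consists of $N$ slots of idles and $\pi$-pulses, with arbitrary phases and a common nonnegative, time-symmetric envelope. Then $N\ge2C-2$.*

*(b) The qubits of the clique satisfy*

$$\sum_v\int_0^T|\omega_v|\,dt\ge\frac{C^2-1}{2}.$$

*If $|\omega_v|\le\Omega$, then $\Omega T\ge(C^2-1)/(2C)$. If, in addition, neighbors are never driven simultaneously, then $\Omega T\ge(C^2-1)/2$.*

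*(c) If $|\omega_v|\le\Omega$ for all $v$, then $\chi(G)\le64^{\lceil2\Omega T\rceil}$.*

*Proof.* (a) For $0\le j\le N$, let $s_v(j)=\pm1$ be the parity sign of the number of pulses before slot $j$. Define $m_v,d_v\in\mathbb R^N$ by

$$m_v(j)=\tfrac12[s_v(j)+s_v(j+1)],\qquad d_v(j)=\tfrac12[s_v(j)-s_v(j+1)].$$

In slot $j$,

$$\mathbf r_v=[m_v(j)+d_v(j)\cos\theta]\,\hat z+\mathbf y_v(j)\sin\theta,$$

where $\mathbf y_v(j)$ is transverse and is nonzero exactly in pulsed slots. Time symmetry gives $\int\cos\theta\,dt=\int\cos\theta\sin\theta\,dt=0$. For distinct $v,w$ in the clique, the blocks of $\Gamma_{vw}=0$ therefore read

$$\sum_j\mathbf y_v(j)\mathbf y_w(j)^{\mathsf T}=0,\qquad \sum_j\mathbf y_v(j)\,m_w(j)=0,$$

$$\tau\,m_v\cdot m_w+\Big(\int_0^\tau\cos^2\theta\,dt\Big)d_v\cdot d_w=0 .$$

The last equation says that the $C$ vectors $s_v$ are orthogonal in a positive-definite form on $\mathbb R^{N+1}$. They are thus linearly independent. The map $s\mapsto m$ has a one-dimensional kernel, so the $m_v$ span at least $C-1$ dimensions.

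At most one qubit of the clique is never pulsed, since two such qubits would have $\Gamma_{vw}=T\hat z\hat z^{\mathsf T}$. For each of the others, choose a nonzero Cartesian component $y_v\in\mathbb R^N$ of $\mathbf y_v$. By the first two equations, these vectors are orthogonal to one another and to every $m_w$ with $w\neq v$. Also $y_v\cdot m_v=0$, because their supports are disjoint. Hence $N\ge2(C-1)$.

(b) Use the inner product $\langle f,g\rangle=T^{-1}\int_0^Tfg\,dt$, and let $W_v$ be the span of the three components of $\mathbf r_v$. The spaces $W_v$ of the clique are mutually orthogonal. Since $\sum_\alpha\|r_v^\alpha\|^2=1$, every unit vector $e$ satisfies

$$\sum_v\sum_\alpha\langle e,r_v^\alpha\rangle^2\le\sum_v\|\mathrm{proj}_{W_v}e\|^2\le1 .$$

Divide $[0,T]$ into $K$ equal intervals, and let $\bar{\mathbf r}_{v,i}$ be the mean of $\mathbf r_v$ on interval $i$. Taking $e$ to be the normalized indicator of that interval gives

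$$\sum_v|\bar{\mathbf r}_{v,i}|^2\le K. \tag{7}$$

Let $\Theta_{v,i}$ be the integral of $|\omega_v|$ over interval $i$. Draw $t$ and $t'$ independently and uniformly from this interval. The angle between $\mathbf r_v(t)$ and $\mathbf r_v(t')$ is at most the integral of $|\omega_v|$ between $t$ and $t'$. Any given time lies between them with probability at most $1/2$. Using $\cos\gamma\ge1-\gamma$ for $\gamma\ge0$, we obtain

$$|\bar{\mathbf r}_{v,i}|^2=\mathbb E\,[\mathbf r_v(t)\cdot\mathbf r_v(t')]\ge1-\Theta_{v,i}/2 .$$

Inserting this into Eq. (7) and summing over $i$ gives $\sum_{v,i}\Theta_{v,i}\ge2K(C-K)$. The choice $K=\lfloor C/2\rfloor$ proves the first claim. The other two follow because $\sum_v|\omega_v|$ is at most $C\Omega$ in general, and at most $\Omega$ without simultaneous driving.

(c) Choose a maximal set of points on the unit sphere with pairwise angles at least $1/2$. The open caps of angular radius $1/4$ around them are disjoint. Since $2/(1-\cos\frac14)<65$, there are at most 64 points. By maximality, every unit vector is within angle $1/2$ of one of them.

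Divide $[0,T]$ into $\lceil2\Omega T\rceil$ equal intervals. Label each qubit by listing, for each interval, a point of the set nearest to $\mathbf r_v$ at the midpoint. Within an interval, $\mathbf r_v$ stays within angle $1/4$ of its midpoint value. Two qubits with the same label are therefore always within angle $3/2<\pi/2$ of each other. This implies $\operatorname{Tr}\Gamma_{vw}>0$, so they are not adjacent. The labels thus form a proper coloring. ∎

On the complete graph, instantaneous pulses need $C+o(C)$ equal intervals. Theorems 1 and 3(a) show that finite-width pulses need $2C+o(C)$ slots. Finite width therefore costs asymptotically a factor of exactly two. Whenever a Hadamard matrix of order $C$ exists, the short cycle is within two slots of the optimum.

Part (b) shows that the linear scaling of Theorem 2 is also optimal. It further explains why two features of Ref. [11] cannot survive at large $C$. The number of pulses per cycle must grow with $C$, and a cycle of linear length must pulse neighbors simultaneously.

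### B. Decoupling faster than the chromatic number

Theorem 5 of Ref. [17] asserts that canceling all $Z$ and $ZZ$ terms with local control of norm at most $u=\Omega/2$ requires $T\ge\pi\chi(G)/u$. The argument sketched there assigns one Fourier mode to each qubit. Our Theorem 1 needs only a sign representation, which can be much shorter than the number of colors.

For $M$ divisible by four, let $G_M$ have vertex set $\{\pm1\}^M$, with edges joining orthogonal vectors. Frankl and Rödl [24] proved that there is a constant $\delta>0$ such that every independent set of $G_M$ has at most $(2-\delta)^M$ vertices. Consequently,

$$\chi(G_M)\ge\Big(\frac{2}{2-\delta}\Big)^M. \tag{8}$$

**Corollary 1.** *With $|\omega_v|\le\Omega$, the minimum time needed to cancel all $Z$ and $ZZ$ errors on $G_M$ is $\Theta(\Omega^{-1}\log\chi(G_M))$. In particular, the bound $T\ge\pi\chi(G)/u$ is false for all large $M$.*

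*Proof.* The vertices of $G_M$ are themselves a sign representation. Apply Theorem 1 with the base sequence $XX$ and square pulses of duration $\tau=\pi/\Omega$. This cancels $ZZ$ in time $T=4\pi M/\Omega$.

With uniform delays, the base sequence satisfies $\mathbf r(t+T_0/2)=-\mathbf r(t)$, where $T_0$ is its period. It therefore cancels $Z$, and Theorem 1(b) shows that the protocol does too. Equation (8) gives $M=O(\log\chi(G_M))$. Theorem 3(c) supplies the matching lower bound. ∎

Thus, up to constants, the optimal $\Omega T$ for $ZZ$ cancellation lies between $\log\chi(G)$ and $\chi(G)$ on every graph. The graphs $G_M$ attain the lower end, and complete graphs attain the upper end.

## VI. Conclusions

We have extended crosstalk-robust DD from two-colorable graphs to arbitrary topologies. Running a sign pattern and then its complement removes all first-order $ZZ$ errors, including those generated during the pulses, for any base sequence and envelope. The shortest such cycle is asymptotically optimal on complete graphs. A filtered shift-register sequence cancels general 2-local errors with the same linear scaling and arbitrary pulse shapes.

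These results are analytical and concern the first Magnus term. We have not tested the sequences numerically or on hardware. Three questions remain open. First, the constant in Theorem 2 is large, and shorter sequences would be valuable for small $C$. Second, the base-sequence version of Theorem 1 exceeds the lower bound by a factor of $L$, which further symmetries of the base sequence might reduce. Third, it remains to identify a graph parameter that determines the optimal bounded-control time up to a constant.

## References

[1] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[2] L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003).

[3] A. M. Souza, G. A. Álvarez, and D. Suter, Phys. Rev. Lett. **106**, 240501 (2011).

[4] G. T. Genov, D. Schraft, N. V. Vitanov, and T. Halfmann, Phys. Rev. Lett. **118**, 133202 (2017).

[5] J. A. Jones and E. Knill, J. Magn. Reson. **141**, 322 (1999); D. Leung, J. Mod. Opt. **49**, 1199 (2002).

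[6] A. F. Brown and D. A. Lidar, arXiv:2406.13901.

[7] A. F. Brown and D. A. Lidar, arXiv:2609.30175.

[8] L. Kim and M. Marvian, arXiv:2602.05343.

[9] Z. Zhou, R. Sitler, Y. Oda, K. Schultz, and G. Quiroz, Phys. Rev. Lett. **131**, 210802 (2023).

[10] B. Evert *et al.*, arXiv:2403.07836.

[11] E. Hickman, X. Wu, and G. Quiroz, arXiv:2506.18010.

[12] P. Wocjan, Phys. Rev. A **73**, 062317 (2006).

[13] A. D. Bookatz, M. Roetteler, and P. Wocjan, IEEE Trans. Inf. Theory **62**, 2881 (2016).

[14] M. T. P. Nguyen, M. Rimbach-Russ, and S. Bosco, arXiv:2508.08213.

[15] M. Votto, J. Zeiher, and B. Vermersch, arXiv:2311.10600.

[16] A. J. Goldschmidt *et al.*, arXiv:2603.15758.

[17] J. Zeng and X.-H. Deng, arXiv:2510.07183.

[18] R. E. A. C. Paley, J. Math. Phys. (MIT) **12**, 311 (1933).

[19] J. Choi, H. Zhou, H. S. Knowles, R. Landig, S. Choi, and M. D. Lukin, Phys. Rev. X **10**, 031002 (2020).

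[20] P. A. Laurent, IEEE Trans. Commun. **34**, 150 (1986).

[21] M. J. E. Golay, IRE Trans. Inf. Theory **7**, 82 (1961).

[22] P. Z. Fan, N. Suehiro, N. Kuroyanagi, and X. M. Deng, Electron. Lett. **35**, 777 (1999).

[23] N. Álvarez, V. Becher, P. A. Ferrari, and S. A. Yuhjtman, Adv. Appl. Math. **80**, 48 (2016).

[24] P. Frankl and V. Rödl, Trans. Am. Math. Soc. **300**, 259 (1987).
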